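# The Kroweras complement in every Weyl group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dequêne, Frieden, Iraci, Schreier-Aigner, Thomas and Williams proved that in types $A$ and $C$, for each standard Coxeter element, there is a unique support-preserving bijection from noncrossing to nonnesting partitions that carries the Kreweras complement to the Kroweras complement. We prove this for every finite crystallographic root system. We then show that the same bijection realizes the Cambrian rotation of clusters as a product of toggles. We also use it to prove Panyushev's conjecture on the order of rowmotion on the non-simple positive roots.

## 1. Introduction

Let $\Phi$ be a finite reduced crystallographic root system of rank $n$, possibly reducible, spanning a Euclidean space $V$. Let $W$ be its Weyl group, $S$ the simple reflections, $\Delta=\{\alpha_s\}$ the simple roots, $\varpi_s$ the fundamental weights and $w_0$ the longest element. If $\Phi$ is irreducible, $h$ is its Coxeter number. Maps are composed from right to left.

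A *Coxeter element* is a product $c=s_1\cdots s_n$ of the elements of $S$ in some order. A letter is *initial* (*final*) in $c$ if some such word for $c$ begins (ends) with it. With $\ell_T$ denoting reflection length, the noncrossing partitions and the Kreweras complement are
$$\mathrm{NC}(c)=\{w\in W:\ell_T(w)+\ell_T(w^{-1}c)=n\},\qquad K_c(w)=w^{-1}c .$$
The support $\operatorname{Supp}w\subseteq S$ is the set of letters in a reduced word for $w$.

Let $\mathrm{NN}=\mathrm{NN}(\Phi)$ be the set of order ideals of the root poset $\Phi^+$, whose covers are $\alpha\lessdot\alpha+\alpha_s$. Put $\operatorname{Supp}I=\{s:\alpha_s\in I\}$. The *toggle* $t_\alpha$ adds or removes $\alpha$ if the result is an ideal, and otherwise does nothing. We write $t_s=t_{\alpha_s}$. *Rowmotion*, $\mathrm{Row}$, sends an ideal to the ideal generated by the minimal elements of its complement.

Let $a_1\cdots a_N$ be the leftmost reduced word for $w_0$ in $(s_1\cdots s_n)^\infty$. The roots $\beta_i=a_1\cdots a_{i-1}\alpha_{a_i}$ list $\Phi^+$ in what we call the *$c$-order*. The *Kroweras complement* is
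$$\mathrm{Krow}_c=t_{\beta_N}\cdots t_{\beta_1}.$$
Let $\mathrm{Krow}^+_c$ be the same product with the toggles at simple roots omitted.

### Previous results

Armstrong, Stump and Thomas [AST] constructed, for every Weyl group and for bipartite $c$, a bijection intertwining $K_c$ with rowmotion. It does not preserve supports.

The toggle products above come from Williams [W1, W2], who proposed them as conjectural nonnesting models of the Kreweras complement and of Cambrian rotation. The best result I know for $\mathrm{Krow}_c$ is that of [D+], which proves the first sentence of Theorem A below in type $A$ and, by folding, in type $C$. That paper leaves open the other types, and the problem of finding toggle products that conjugate $\mathrm{Krow}_c$ to $\mathrm{Krow}_{scs}$ there.

### New results

Put $\operatorname{Mov}(w)=\operatorname{im}(1-w)$ and $\theta_{s_i}=s_1\cdots s_{i-1}\alpha_{s_i}$. For $J\subseteq S$, let $W_J,\Phi_J,\Delta_J,V_J$ be the parabolic data and let $c_J$ be the subword of $c$ on the letters of $J$.

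**Theorem A.** For every $\Phi$ and every Coxeter element $c$ there is a unique bijection $\mathrm{Charm}_c:\mathrm{NC}(c)\to\mathrm{NN}$ such that
$$\mathrm{Charm}_c\circ K_c=\mathrm{Krow}_c\circ\mathrm{Charm}_c,\qquad \operatorname{Supp}\circ\,\mathrm{Charm}_c=\operatorname{Supp}.$$
Moreover:

1. $\mathrm{Charm}_c^{-1}(I)$ is the unique $w\in\mathrm{NC}(c)$ with
$$\Phi\cap\operatorname{Mov}(w)=\{c^k\theta_s:\ k\in\mathbb Z,\ \alpha_s\notin\mathrm{Krow}_c^{2k+1}(I)\}.$$
2. Explicit products of toggles conjugate $\mathrm{Krow}_c$ to $\mathrm{Row}$ and, for $s$ initial, to $\mathrm{Krow}_{scs}$. For irreducible $\Phi$, the order of $\mathrm{Krow}_c$ is $h$ if $w_0=-1$ and $2h$ otherwise.
3. $\mathrm{Charm}_c$ restricts to $\mathrm{Charm}_{c_J}$ on $\mathrm{NC}(c_J)$ for every $J\subseteq S$.

This adds types $B$, $D$, $E_6$, $E_7$, $E_8$, $F_4$ and $G_2$, with all their Coxeter elements, to the theorem of [D+].

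For the next theorem let $\Phi_{\ge-1}=\Phi^+\cup-\Delta$. Let $\tau_s$ be the involution of $\Phi_{\ge-1}$ that fixes $-\alpha_r$ for $r\ne s$ and acts as $s$ on the other roots. *Cambrian rotation* is $\tau_c=\tau_{s_n}\cdots\tau_{s_1}$. It permutes the set $\mathrm{Clus}(c)$ of $c$-clusters, recalled in §6. For a cluster $C$ put $\operatorname{Supp}C=\{s:-\alpha_s\notin C\}$.

**Theorem B.** For every $\Phi$ and $c$ there is a unique support-preserving bijection $\mathrm{Clus}(c)\to\mathrm{NN}$ that carries $\tau_c$ to $\mathrm{Krow}_c\mathrm{Krow}_c^+$. Its inverse is
$$I\longmapsto\{\tau_c^{-k}(-\alpha_s):\ k\in\mathbb Z,\ \alpha_s\notin(\mathrm{Krow}_c\mathrm{Krow}_c^+)^k(I)\}.$$

**Theorem C.** Let $\Phi$ be irreducible of rank at least $2$, and let $\mathrm{Row}_+$ be rowmotion on the poset $\Phi^+\setminus\Delta$. Then $\mathrm{Row}_+^{\,h-1}$ is the map induced by $-w_0$. The order of $\mathrm{Row}_+$ is $h-1$ if $-w_0$ fixes every non-simple positive root, and $2h-2$ otherwise.

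Theorem C is the periodicity part of a conjecture of Panyushev [P, §2.2]. It is still listed as a conjecture in [KS, Conjecture 7.8]. Panyushev's accompanying conjecture on average antichain size is not addressed here.

### Method

We show that $\mathrm{Krow}_c$ is rowmotion with each root observed after its own time delay (§§3–4). On the noncrossing side, changing $c$ delays the support of each simple reflection by exactly the same amounts (§5). This reduces Theorem A to the theorem of [AST].

The deductions of Theorems A and B do not use the classification. However, [AST] is proved case by case, with a computer in the exceptional types, so I do not claim a classification-free proof from first principles.

## 2. Quoted results and a first lemma

**(F1)** [Ca] Every $w\in W$ is a product of $\ell_T(w)$ reflections in linearly independent roots. For any product of reflections in linearly independent roots, the moved space is the span of those roots. Also $\operatorname{Mov}(w)=\operatorname{Fix}(w)^\perp$.

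**(F2)** We have $s\notin\operatorname{Supp}w$ if and only if $w\varpi_s=\varpi_s$. The map $K_c$ permutes $\mathrm{NC}(c)$, and $K_c^2(w)=c^{-1}wc$. Also $\mathrm{NC}(c)\cap W_J=\mathrm{NC}(c_J)$ [Be, BW].

**(F3)** [Bo, V §6 and VI §1.11] The map $1-c$ is invertible. The roots $\theta_s=(1-c)\varpi_s$ are the positive roots that $c^{-1}$ makes negative, and each $\langle c\rangle$-orbit in $\Phi$ contains exactly one of them. If $\Phi$ is irreducible, each orbit has size $h$. If in addition $h$ is even and $c$ is bipartite, then $c^{h/2}=w_0$.

**(F4)** Let $\omega_c$ be the skew-symmetric form on $V$ with $\omega_c(\alpha_{s_i},\alpha_{s_j})=-(\alpha_{s_i},\alpha_{s_j})$ for $i<j$. If $\alpha$ precedes $\beta$ in the $c$-order, then $\omega_c(\alpha,\beta)\ge0$, with strict inequality unless $(\alpha,\beta)=0$. This is [RS2, Proposition 3.11] applied to $w_0$, which is $c$-sortable [R].

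**(F5)** [AST, Main Theorem and Theorem 1.2] Let $S=L\sqcup R$, where each part consists of commuting reflections, and let $c=c_Lc_R$. There is a bijection $\Theta^S:\mathrm{NN}\to\mathrm{NC}(c)$ with
$$\Theta^S\circ\mathrm{Row}=K_c\circ\Theta^S,\qquad \Theta^S(I)=c_{L\setminus M}\,\Theta^M(I)\quad\text{for }M=\operatorname{Supp}I .$$
Here $\Theta^M$ is the bijection for $\Phi_M$ with the induced partition. For irreducible $\Phi$, $\mathrm{Row}^h$ is induced by $-w_0$.

The arXiv version of [AST] uses the complement $w\mapsto cw^{-1}$. Composing its bijection with the involution $w\mapsto c_Lw^{-1}c_L$ of $\mathrm{NC}(c)$ gives the form stated here.

**Lemma 1.** For $w\in\mathrm{NC}(c)$, $s\in S$ and $k\in\mathbb Z$,
$$c^k\theta_s\in\operatorname{Mov}(w)\iff s\notin\operatorname{Supp}K_c^{2k+1}(w).$$
The element $w$ is determined by $\operatorname{Mov}(w)$, and hence by the sequence $(\operatorname{Supp}K_c^k w)_{k\in\mathbb Z}$.

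*Proof.* On $F=\operatorname{Fix}(w^{-1}c)$ the maps $w$ and $c$ agree, so $(1-c)F\subseteq\operatorname{Mov}(w)$. Both spaces have dimension $\ell_T(w)$, so they are equal. Thus $\theta_s\in\operatorname{Mov}(w)$ if and only if $\varpi_s\in F$. This is the case $k=0$, and the general case follows by applying it to $K_c^{2k}w=c^{-k}wc^k$.

The space $\operatorname{Mov}(w)$ determines both $F$ and $\operatorname{Fix}(w)$. Their dimensions add up to $n$, and their intersection is fixed by $c$, hence zero. Since $w$ acts as $c$ on the first and as $1$ on the second, $w$ is determined. Finally, $\operatorname{Mov}(w)$ is spanned by roots, and every root has the form $c^k\theta_s$. ∎

## 3. Transport between slices

This section is a version of the toggle-conjugation and recombination techniques of [CF, SW, EP]. We also allow some toggles to be skipped.

Let $P$ be a finite poset. The toggles $t_x$ and $t_y$ commute unless one of $x,y$ covers the other. A product of all the toggles, each used once, therefore depends only on the relative order of the covering pairs. Toggling from top to bottom gives rowmotion [CF].

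A *slice* is a function $\sigma:P\to\mathbb Z$ with $\sigma(y)-\sigma(x)\in\{0,1\}$ whenever $x\lessdot y$. Constants are slices. Partially order the set $P\times\mathbb Z$ of *sites* by the relations
$$(x,k)<(x,k+1),\qquad (y,k)<(x,k)<(y,k+1)\quad\text{for }x\lessdot y .$$
For each slice $\sigma$, the set $D_\sigma=\{(x,k):k<\sigma(x)\}$ is a lower set.

Fix a set $Z$ of sites. Attach the identity to each site in $Z$, and $t_x$ to every other site $(x,k)$. For a finite set $X$ of sites, let $t[X]$ be the result of applying the attached maps along a linear extension of $X$. Incomparable sites carry commuting maps, so the choice of extension does not matter. Define
$$U^Z(\sigma',\sigma)=t[D_{\sigma'}\setminus D_\sigma]\;t[D_\sigma\setminus D_{\sigma'}]^{-1},\qquad U=U^{\varnothing}.$$

**Lemma 2.**

1. $U^Z(\sigma'',\sigma')\,U^Z(\sigma',\sigma)=U^Z(\sigma'',\sigma)$.
2. $U(\sigma+1,\sigma)$ toggles each element once. For $x\lessdot y$, it toggles $x$ before $y$ exactly when $\sigma(y)=\sigma(x)+1$.
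3. $U(\sigma+1,\sigma)=U(\sigma,0)\,\mathrm{Row}\,U(\sigma,0)^{-1}$.
4. $x\in U(\sigma,0)(I)$ if and only if $x\in\mathrm{Row}^{\sigma(x)}(I)$.

*Proof.* Choose a constant $m$ below all three slices and put $G(\sigma)=t[D_\sigma\setminus D_m]$. Since $D_\sigma\cap D_{\sigma'}$ is a lower set,
$$G(\sigma)=t[D_\sigma\setminus D_{\sigma'}]\;t[(D_\sigma\cap D_{\sigma'})\setminus D_m].$$
The same holds with $\sigma$ and $\sigma'$ exchanged. Hence $U^Z(\sigma',\sigma)=G(\sigma')G(\sigma)^{-1}$, which gives (1).

Part (2) follows because $D_{\sigma+1}\setminus D_\sigma=\{(x,\sigma(x)):x\in P\}$. In particular $U(k+1,k)=\mathrm{Row}$ for all $k$.

Adding the same constant to both slices does not change $U$. So (3) is the identity $U(\sigma+1,\sigma)=U(\sigma+1,1)U(1,0)U(0,\sigma)$.

For (4), put $k=\sigma(x)$. Then $U(\sigma,0)=U(\sigma,k)\,\mathrm{Row}^k$, and $U(\sigma,k)$ contains no toggle at $x$. ∎

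## 4. The $c$-order comes from a slice

A *height function* is a map $d:S\to\mathbb Z$ with $|d(s)-d(r)|=1$ for all $s,r$ adjacent in the Dynkin diagram. Let $c(d)$ be the product of $S$ in order of increasing $d$. The diagram is a forest, so every Coxeter element is some $c(d)$.

Write $\mathbf 1_s$ for the indicator function of $s$. The letter $s$ is initial in $c(d)$ exactly when $d+2\cdot\mathbf 1_s$ is a height function, and then $c(d+2\cdot\mathbf 1_s)=s\,c(d)\,s$.

**Proposition 3.** Let $c=c(d)$. There is a unique slice $\sigma_d$ on $\Phi^+$ such that $\sigma_d(\alpha_s)=d(s)$ for all $s$ and, for every cover $\alpha\lessdot\beta$,
$$\sigma_d(\beta)=\sigma_d(\alpha)+1\iff\alpha\text{ precedes }\beta\text{ in the $c$-order}.$$
Consequently $\mathrm{Krow}_c=U(\sigma_d+1,\sigma_d)$. The restriction of $\sigma_d$ to $\Phi_J^+$ is $\sigma_{d|_J}$.

*Proof.* For a cover $\alpha\lessdot\alpha+\alpha_s$, put $\varepsilon(\alpha,s)=1$ if $\alpha$ comes first in the $c$-order, and $\varepsilon(\alpha,s)=0$ otherwise.

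*Step 1: the number $\omega_c(\alpha,\alpha_s^\vee)$ is a nonzero integer, and it is positive exactly when $\varepsilon(\alpha,s)=1$.*

It is an integer because each $\omega_c(\alpha_r,\alpha_s^\vee)$ is $0$ or $\pm(\alpha_r,\alpha_s^\vee)$. With $\beta=\alpha+\alpha_s$ we have
$$\omega_c(\alpha,\beta)=\omega_c(\alpha,\alpha_s)=\omega_c(\beta,\alpha_s).$$
At least one of $\alpha,\beta$ is not orthogonal to $\alpha_s$, and neither equals $\alpha_s$. So this number is nonzero by (F4). By (F4) again, its sign gives the order of $\alpha$ and $\beta$.

*Step 2: if $s\ne r$ and $\delta$, $\delta+\alpha_s$, $\delta+\alpha_r$, $\delta+\alpha_s+\alpha_r$ are positive roots, then $\varepsilon(\delta,s)=\varepsilon(\delta+\alpha_r,s)$.*

We first show $|(\alpha_r,\alpha_s^\vee)|\le1$. Otherwise $\alpha_r$ is a long root of the irreducible component containing all these roots, and $(\alpha_s,\alpha_r^\vee)=-1$. The inequality $|\delta+\alpha_r|\le|\alpha_r|$ forces $(\delta,\alpha_r^\vee)\le-1$. Hence $(\delta+\alpha_s,\alpha_r^\vee)\le-2$. Since $|\delta+\alpha_s|\le|\alpha_r|$, the Cauchy–Schwarz inequality gives $\delta+\alpha_s=-\alpha_r$, which is impossible.

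So the nonzero integers $\omega_c(\delta,\alpha_s^\vee)$ and $\omega_c(\delta+\alpha_r,\alpha_s^\vee)$ differ by at most $1$. They therefore have the same sign.

*Step 3: if $\gamma$ has height at least $3$ and covers both $\gamma-\alpha_s$ and $\gamma-\alpha_r$, with $s\neq r$, then $\delta=\gamma-\alpha_s-\alpha_r$ is a positive root.*

Work in the complex semisimple Lie algebra of $\Phi$, with Chevalley generators $e_s,f_s$. Let $x\neq0$ be a root vector for $\gamma-\alpha_s$. Since $\gamma$ and $\gamma-\alpha_r$ are roots, $[f_r,[e_s,x]]\ne0$. Since $[f_r,e_s]=0$, this element equals $[e_s,[f_r,x]]$. So $[f_r,x]$ is a nonzero vector of weight $\delta$, and $\delta$ has positive height.

*Step 4: construction.* Define $\sigma_d$ by induction on height, setting
$$\sigma_d(\gamma)=\sigma_d(\gamma-\alpha_s)+\varepsilon(\gamma-\alpha_s,s)$$
for a lower cover $\gamma-\alpha_s$ of $\gamma$. We must check that the choice of $s$ does not matter.

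If $\gamma=\alpha_s+\alpha_r$, both choices give $\max(d(s),d(r))$, by Step 1. If $\gamma$ has greater height, Steps 2 and 3 show that the choices $s$ and $r$ both give $\sigma_d(\delta)+\varepsilon(\delta,s)+\varepsilon(\delta,r)$.

Uniqueness is clear. The formula for $\mathrm{Krow}_c$ follows from Lemma 2(2). The restriction property follows from Step 1, because $\omega_c$ restricts to $\omega_{c_J}$. ∎

*Example.* Take type $B_3$ with $\alpha_3$ short and $d=(0,1,2)$, so $c=s_1s_2s_3$. In simple-root coordinates:

| $c$-order | 100 | 110 | 111 | 010 | 122 | 011 | 112 | 012 | 001 |
|---|---|---|---|---|---|---|---|---|---|
| $\sigma_d$ | 0 | 1 | 2 | 1 | 3 | 2 | 3 | 3 | 2 |

## 5. Proof of Theorem A

For $I\in\mathrm{NN}$ and $w\in\mathrm{NC}(c(d))$, record the times at which each letter is missing from the support:
$$E(I)=\{(s,k):\alpha_s\notin\mathrm{Row}^k(I)\},\qquad E_d(w)=\{(s,k):s\notin\operatorname{Supp}K_{c(d)}^{\,k-d(s)}(w)\}.$$
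By Lemma 1, the map $E_d$ is injective.

**Lemma 4.** If $s$ is initial in $c=c(d)$ and $d'=d+2\cdot\mathbf 1_s$, then $E_{d'}(sws)=E_d(w)$.

*Proof.* Conjugation by $s$ is a bijection $\mathrm{NC}(c)\to\mathrm{NC}(scs)$ intertwining $K_c$ with $K_{scs}$. For $r\ne s$, it does not change whether $r$ lies in the support. This settles the pairs $(r,k)$.

Write $c=sc_J$ with $J=S\setminus\{s\}$. For any $u\in\mathrm{NC}(c)$ we have $K_c^2u=c_J^{-1}(sus)c_J$. So $sus\in W_J$ if and only if $K_c^2u\in W_J$. Taking $u=K_c^{\,k-d(s)-2}w$ settles the pairs $(s,k)$. ∎

**Proposition 5.** For every height function $d$ there is a unique bijection $\Theta_d:\mathrm{NN}\to\mathrm{NC}(c(d))$ with $E_d(\Theta_dI)=E(I)$ for all $I$. If $d(r)=0$ and $J=S\setminus\{r\}$, then $\Theta_d$ restricts to $\Theta_{d|_J}$ on $\mathrm{NN}(\Phi_J)$.

*Proof.* Uniqueness follows from the injectivity of $E_d$. Let $L$ and $R$ be the sets on which $d$ is odd and even, respectively. Let $d_0$ be $-1$ on $L$ and $0$ on $R$. Then $c(d_0)=c_Lc_R$. We first show that the map $\Theta^S$ of (F5) serves as $\Theta_{d_0}$.

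Let $M=\operatorname{Supp}I$ and $w=\Theta^S(I)$, so that $w=c_{L\setminus M}v$ with $v\in W_M$. A letter of $R\setminus M$ is absent from $w$. A letter of $L\setminus M$ is absent from $K_{c(d_0)}w=v^{-1}c_{L\cap M}c_R$. Applying this to every $\mathrm{Row}^k(I)$ gives
$$E(I)\subseteq E_{d_0}(\Theta^SI).$$
A fixed pair $(s,k)$ lies in the left side for exactly $|\mathrm{NN}(\Phi_{S\setminus\{s\}})|$ ideals $I$. By (F2), it lies in the right side for exactly $|\mathrm{NC}(c(d_0)_{S\setminus\{s\}})|$ ideals. These numbers are equal by (F5), so every inclusion is an equality.

Next, one can pass from $d_0$ to $d$ through height functions, changing one value by $\pm2$ at a time and always moving it toward $d$. Indeed, suppose the current function $d_1$ has $d_1(s)<d(s)$ for some $s$, and choose such an $s$ with $d_1(s)$ minimal. A neighbor $s'$ with $d_1(s')=d_1(s)-1$ would satisfy $d(s')\ge d(s)-1>d_1(s')$, contradicting minimality. So $d_1(s)$ can be raised by $2$. The case $d_1(s)>d(s)$ is symmetric. By Lemma 4, conjugating by $s$ at each such move turns $\Theta_{d_0}$ into the required $\Theta_d$.

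Finally suppose $d(r)=0$. Then $L\subseteq J$. For $I\in\mathrm{NN}(\Phi_J)$, both $\Theta^S(I)$ and $\Theta^J(I)$ equal $c_{L\setminus M}\Theta^M(I)$. The moves from $d_0$ to $d$ never involve $r$, and they restrict to moves from $d_0|_J$ to $d|_J$. Each conjugates both sides by the same letter, so $\Theta_d(I)=\Theta_{d|_J}(I)$. ∎

*Proof of Theorem A.* Choose $d$ with $c=c(d)$ and define
$$\mathrm{Charm}_c=U(\sigma_d,0)\circ\Theta_d^{-1}.\tag{1}$$
By Proposition 3 and Lemma 2(3),
$$\mathrm{Krow}_c=U(\sigma_d,0)\,\mathrm{Row}\,U(\sigma_d,0)^{-1}.\tag{2}$$
Let $w=\Theta_d(I)$. By (2), Lemma 2(4) and Proposition 5,
$$\alpha_s\notin\mathrm{Krow}_c^k(\mathrm{Charm}_cw)\iff(s,k+d(s))\in E(I)\iff s\notin\operatorname{Supp}K_c^kw .$$
So $w$ and $\mathrm{Charm}_c(w)$ have the same sequence of supports along their orbits.

By Lemma 1, these sequences distinguish the elements of $\mathrm{NC}(c)$. Since (1) is a bijection, they also distinguish the elements of $\mathrm{NN}$. The ideals $\mathrm{Charm}_c(K_cw)$ and $\mathrm{Krow}_c(\mathrm{Charm}_cw)$ have the same sequence, so they are equal. Any equivariant support-preserving bijection preserves these sequences, so it equals (1). In particular, (1) does not depend on the choice of $d$.

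Part 1 now follows from Lemma 1 and (F3).

For part 2, equation (2) gives the conjugacy with $\mathrm{Row}$. The order follows from (F5), because the ideals $\{\alpha:\operatorname{ht}\alpha\le k\}$ for $0\le k<h$ form a rowmotion orbit of size $h$. For $s$ initial and $d'=d+2\cdot\mathbf 1_s$, Lemma 4 gives $\Theta_{d'}(I)=s\,\Theta_d(I)\,s$. Hence
$$\mathrm{Charm}_{scs}(sws)=U(\sigma_{d'},\sigma_d)\,\mathrm{Charm}_c(w),\tag{3}$$
and $U(\sigma_{d'},\sigma_d)$ conjugates $\mathrm{Krow}_c$ to $\mathrm{Krow}_{scs}$.

For part 3 it suffices to treat $J=S\setminus\{r\}$, and we may take $d(r)=0$. Then $U(\sigma_d,0)$ contains no toggle at $\alpha_r$. Toggles at roots strictly above $\alpha_r$ fix every ideal that omits $\alpha_r$. So on $\mathrm{NN}(\Phi_J)$ the map $U(\sigma_d,0)$ agrees with the map $U(\sigma_{d|_J},0)$ of the poset $\Phi_J^+$. Now apply Proposition 5. ∎

## 6. Proof of Theorem B

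### Skipping the simple toggles

**Lemma 6.** Let $J=S\setminus\{s\}$ and $u\in\mathrm{NC}(c_J)$.

- If $s$ is initial in $c$, then $su\in\mathrm{NC}(c)$ and $\mathrm{Charm}_c(su)=\mathrm{Charm}_c(u)\cup\{\alpha_s\}$.
- If $s$ is final in $c$, the same holds with $us$ in place of $su$.

*Proof.* Let $I=\mathrm{Charm}_c(u)$, an ideal of $\Phi_J^+$.

If $s$ is initial, then $K_c(su)=K_{c_J}(u)$, so $su\in\mathrm{NC}(c)$. We may perform $t_s$ first in $\mathrm{Krow}_c$. Once $\alpha_s$ is removed, the remaining toggles act as $\mathrm{Krow}_{c_J}$. Thus $\mathrm{Krow}_c(I\cup\{\alpha_s\})=\mathrm{Krow}_{c_J}(I)$. The claim follows from equivariance and Theorem A(3).

If $s$ is final, we may perform $t_s$ last. Then $\mathrm{Krow}_c(I)=\mathrm{Krow}_{c_J}(I)\cup\{\alpha_s\}$, while $K_c(u)=K_{c_J}(u)s$. This proves the claim for $K_{c_J}(u)$, which ranges over all of $\mathrm{NC}(c_J)$. ∎

For $s$ initial in $c$, write $J=S\setminus\{s\}$ and $c'=scs=c_Js$. Define $\mathrm{Sh}_s:\mathrm{NC}(c)\to\mathrm{NC}(c')$ by
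$$\mathrm{Sh}_s(u)=us,\qquad \mathrm{Sh}_s(su)=sus\qquad(u\in\mathrm{NC}(c_J)),$$
and $\mathrm{Sh}_s(w)=sws$ for all other $w$. In words, $\mathrm{Sh}_s$ first swaps each $u$ with $su$ and then conjugates by $s$.

The toggle $t_s$ swaps each $I\in\mathrm{NN}(\Phi_J)$ with $I\cup\{\alpha_s\}$ and fixes all other ideals. So Lemma 6 and (3) give
$$\mathrm{Charm}_{c'}\circ\mathrm{Sh}_s=U(\sigma_{d'},\sigma_d)\circ t_s\circ\mathrm{Charm}_c.\tag{4}$$

**Proposition 7.** $\mathrm{Charm}_c\circ\mathrm{Sh}_{s_n}\cdots\mathrm{Sh}_{s_1}=\mathrm{Krow}_c\mathrm{Krow}_c^+\circ\mathrm{Charm}_c$.

*Proof.* Let $\sigma_i$ be the slice attached to the height function $d+2(\mathbf 1_{s_1}+\dots+\mathbf 1_{s_i})$. Thus $\sigma_0=\sigma_d$ and $\sigma_n=\sigma_0+2$. Skip the sites $Z=\{(\alpha_s,d(s)):s\in S\}$. Factoring through $\sigma_0+1$ gives
$$U^Z(\sigma_n,\sigma_0)=\mathrm{Krow}_c\mathrm{Krow}_c^+ .$$

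Now factor through $\sigma_1,\dots,\sigma_{n-1}$ instead. Fix $i$ and put $s=s_i$. The slice $\sigma_{i-1}$ equals $d(s)$ at $\alpha_s$ and $d(s)+1$ at each upper cover of $\alpha_s$. Raising its value at $\alpha_s$ by one therefore gives a slice $\nu$, and
$$U(\nu,\sigma_{i-1})=t_s,\qquad U^Z(\nu,\sigma_{i-1})=1.$$
The only site over a simple root in the symmetric difference of $D_\nu$ and $D_{\sigma_i}$ is $(\alpha_s,d(s)+1)$, which is not in $Z$. Hence
$$U^Z(\sigma_i,\sigma_{i-1})=U(\sigma_i,\nu)=U(\sigma_i,\sigma_{i-1})\,t_{s_i}.$$
Multiply these identities and apply (4). ∎

### Clusters

We recall the definition from [FZ, MRZ] and [R, §7]. The *$c$-compatibility* relations on pairs of distinct elements of $\Phi_{\ge-1}$ are characterized by two rules:

- $-\alpha_s$ is compatible exactly with the elements of $(\Phi_{S\setminus\{s\}})_{\ge-1}$;
- for $s$ initial, $\tau_s$ carries $c$-compatibility to $scs$-compatibility.

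A *$c$-cluster* is a maximal set of pairwise compatible roots. We use two standard facts from these references. First, $|\mathrm{Clus}(c)|=|\mathrm{NC}(c)|$. Second, the $c$-clusters containing $-\alpha_s$ are the sets $\{-\alpha_s\}\cup C'$ with $C'\in\mathrm{Clus}(c_{S\setminus\{s\}})$.

A $\tau_c$-orbit avoiding $-\Delta$ would be a $\langle c\rangle$-orbit of positive roots, and its sum would be a nonzero vector fixed by $c$. So every $\tau_c$-orbit meets $-\Delta$, and every cluster satisfies
$$C=\{\tau_c^{-k}(-\alpha_s):\ k\in\mathbb Z,\ s\notin\operatorname{Supp}\tau_c^kC\}.\tag{5}$$

It remains to match $\mathrm{Sh}_s$ with $\tau_s$. This correspondence is known, in other language, from [R, RS1, RS2, STW]. We include a proof to fix conventions, and because §7 needs the same tools.

Let $\Pi(w)\subseteq\Phi^+$ be the simple system of the root system $\Phi\cap\operatorname{Mov}(w)$. It has two properties.

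**(P1)** If $x\in W$ keeps all positive roots of $\operatorname{Mov}(w)$ positive, then $\Pi(xwx^{-1})=x\Pi(w)$.

**(P2)** If $s\notin\operatorname{Supp}u$, then $\Pi(su)=\Pi(us)=\Pi(u)\cup\{\alpha_s\}$.

The first is immediate. For the second, both moved spaces equal $\operatorname{Mov}(u)\oplus\mathbb R\alpha_s$ by (F1). A root of $\Pi(u)$ is not a sum of two positive roots of this space, since both would have $\alpha_s$-coefficient zero and so lie in $\operatorname{Mov}(u)$. The root $\alpha_s$ is not such a sum either. Counting dimensions gives (P2).

For $w\in\mathrm{NC}(c)$ put
$$B_c(w)=\Pi(cw^{-1})\cup-\Pi(w).$$
This set has $n$ elements, and it determines $w$ by Lemma 1.

**Lemma 8.** Let $s$ be initial in $c$. For $u\in\mathrm{NC}(c_J)$,
$$B_c(u)=B_{c_J}(u)\cup\{\alpha_s\},\qquad B_{c'}(\mathrm{Sh}_su)=B_{c_J}(u)\cup\{-\alpha_s\}.$$
For $w\in\mathrm{NC}(c)\setminus W_J$, we have $B_{c'}(\mathrm{Sh}_sw)=sB_c(w)$.

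*Proof.* Put $v=c_Ju^{-1}\in W_J$. Then $cu^{-1}=sv$ and $c'(us)^{-1}=v$, so the first two formulas follow from (P2).

For $w=su$ we have $cw^{-1}=svs$ and $c'(sus)^{-1}=vs$. By (P1) and (P2),
$$B_c(su)=s\Pi(v)\cup\{-\alpha_s\}\cup-\Pi(u),\qquad B_{c'}(sus)=\Pi(v)\cup\{\alpha_s\}\cup-s\Pi(u).$$
The second set is $s$ applied to the first.

For any other $w$, neither $w$ nor $K_cw$ lies in $W_J$. By Lemma 1, $\alpha_s=\theta_s$ lies in neither $\operatorname{Mov}(cw^{-1})$ nor $\operatorname{Mov}(w)$. Now apply (P1). ∎

**Proposition 9.** There are support-preserving bijections $\pi_c:\mathrm{Clus}(c)\to\mathrm{NC}(c)$ with $\pi_{scs}\circ\tau_s=\mathrm{Sh}_s\circ\pi_c$ for all $s$ initial in $c$.

*Proof.* Define $g_c(-\alpha_r)=\varpi_r$, and $g_c(\beta)=(c^{-1}-1)^{-1}\beta$ for $\beta\in\Phi^+$. For $s$ initial, direct substitution gives $g_c(\alpha_s)=s\varpi_s$ and
$$g_{c'}(\alpha_s)=-\varpi_s,\qquad g_{c'}(\tau_s\beta)=s\,g_c(\beta)\quad(\beta\ne-\alpha_s).\tag{6}$$
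Say that $C\in\mathrm{Clus}(c)$ *matches* $w\in\mathrm{NC}(c)$ if $(g_c(\beta))_{\beta\in C}$ and $B_c(w)$ are dual bases of $V$, up to order and positive scalars. A cluster matches at most one $w$, since it determines $B_c(w)$. In (a)–(c), $s$ is initial in $c$.

*(a) If $C$ matches $w$, then $-\alpha_s\in C$ if and only if $w\in W_J$.*

Suppose $-\alpha_s\in C$. Then $\varpi_s$ pairs nonnegatively with $-\Pi(w)$, so it is orthogonal to $\Pi(w)$, and $w\in W_J$.

Conversely, suppose $w\in W_J$. By Lemma 8, the vector $g_c(\beta)$ dual to $\alpha_s$ is a positive multiple of $\varpi_s$. Since $(c^{-1}-1)\varpi_s$ is a nonpositive combination of simple roots, $\beta$ is not positive. So $\beta=-\alpha_s$.

*(b) If $C$ matches $w$, then $\tau_sC$ matches $\mathrm{Sh}_sw$.*

If $-\alpha_s\notin C$, then (a), (6) and Lemma 8 show that both bases are transformed by $s$. If $-\alpha_s\in C$, the dual pair $(\varpi_s,\alpha_s)$ is negated. The other vectors $g_c(\beta)$ are orthogonal to $\alpha_s$, hence fixed by $s$, and the other elements of $B_c(w)$ are unchanged.

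*(c) Every cluster matches some $w$.*

Induct on the rank, the case of rank $0$ being trivial. First let $C=\{-\alpha_s\}\cup C'$, where $C'$ matches $u\in\mathrm{NC}(c_J)$. We claim that for $\beta\in C'$, the vector $x=g_c(\beta)$ is orthogonal to $\alpha_s$ and projects orthogonally to $g_{c_J}(\beta)\in V_J$.

This is clear for negative $\beta$. For positive $\beta$ we have $c_J^{-1}sx-x=\beta\in V_J$, which forces $sx-x\in V_J\cap\mathbb R\alpha_s=0$. Then $(c_J^{-1}-1)x=\beta$, proving the claim. By Lemma 8, $C$ matches $u$.

For general $C$, apply $\tau_{s_1},\tau_{s_2},\dots$ cyclically, conjugating the Coxeter element at each step. By (5), we reach a cluster containing $-\alpha_r$ with $r$ initial, and that cluster is matched. Continuing cyclically returns us to $(c,C)$, because $\tau_c$ has finite order. So $C$ is matched, by (b).

Let $\pi_c(C)$ be the element that $C$ matches. By (b), $\pi_{scs}\tau_s=\mathrm{Sh}_s\pi_c$. For $r\ne s$, neither $\tau_s$ nor $\mathrm{Sh}_s$ changes whether $r$ lies in the support. Applying these maps for the letters preceding $r$ in $c$ makes $r$ initial, so (a) shows that $\pi_c$ preserves supports. Then (5) shows that $\pi_c$ is injective, and it is bijective by counting. ∎

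*Proof of Theorem B.* By Propositions 7 and 9, $\mathrm{Charm}_c\circ\pi_c$ preserves supports and carries $\tau_c$ to $\mathrm{Krow}_c\mathrm{Krow}_c^+$. By (5), the inverse of any such bijection is given by the stated formula. This also proves uniqueness. ∎

## 7. Proof of Theorem C

Let $P=\Phi^+\setminus\Delta$, and identify the ideals of $P$ with the ideals of $\Phi^+$ of full support. The slice $\sigma_d$ restricts to a slice on $P$. Lemma 2, applied to $P$, gives
$$\mathrm{Krow}^+_c=U_P(\sigma_d,0)\,\mathrm{Row}_+\,U_P(\sigma_d,0)^{-1}\tag{7}$$
on these ideals. The ideals of $P$ cut out by height form a $\mathrm{Row}_+$-orbit of size $h-1$. So it suffices to prove $\mathrm{Row}_+^{\,h-1}=\psi$, where $\psi=-w_0$.

If $h$ is odd, then $\Phi$ has type $A_n$ with $n=h-1$. In this case $P$ is isomorphic to the root poset of type $A_{n-1}$, compatibly with $-w_0$. That root system has Coxeter number $h-1$, so the claim follows from (F5).

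Now let $h=2m$. Take $c=c_Lc_R$ bipartite, with $d=0$ on $L$ and $d=1$ on $R$. Then $\psi=-c^m$ is a diagram automorphism commuting with $c$. It therefore preserves $L$, $R$, $\sigma_d$ and the set
$$\Gamma=\{\theta_s:s\in S\}=\Delta_L\cup c_L\Delta_R.$$
So $\psi$ commutes with $U_P(\sigma_d,0)$. By (7), it suffices to show $(\mathrm{Krow}_c^+)^{h-1}=\psi$ on ideals of full support.

If $w\in\mathrm{NC}(c)$ has full support, then $\operatorname{Mov}(cw^{-1})$ avoids $\Gamma$ by Lemma 1, so $B_c(w)\subseteq\Phi\setminus\Gamma$. Define $\rho$ on $\Phi\setminus\Gamma$ by
$$\rho(\beta)=\begin{cases}-c^{-1}\beta&\text{if }\beta\in\Phi^+\text{ or }\beta\in-\Gamma,\\ -\beta&\text{otherwise.}\end{cases}$$
This rotation is modeled on the positive Kreweras maps of [KS], which come from the representation theory in [CS, BRT]. The new point is its link to the root poset.

**Claim 1.** *The map $\rho$ permutes $\Phi\setminus\Gamma$, and $\rho^{h-1}=\psi$.*

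By (F3), each element of $\Phi\setminus\Gamma$ is uniquely $c^k\theta$ with $\theta\in\Gamma$ and $1\le k\le h-1$. Along a $\langle c\rangle$-orbit, the sign changes exactly on arrival at $\Gamma$ or at $-\Gamma=c^m\Gamma$. So $c^k\theta$ is positive exactly when $k<m$. Hence
$$\rho(c^k\theta)=\begin{cases}c^{k+m-1}\psi\theta&\text{if }1\le k\le m,\\ c^{k-m}\psi\theta&\text{if }m<k\le h-1.\end{cases}$$
In both cases $\theta$ is replaced by $\psi\theta$, and $k$ by the representative of $k-m$ modulo $h-1$ in $\{1,\dots,h-1\}$. Since $h-1$ is odd, Claim 1 follows.

**Claim 2.** *Let $I=\mathrm{Charm}_c(w)$ have full support, and let $I'=\mathrm{Krow}_c^+(I)=\mathrm{Charm}_c(w')$. Then $B_c(w')=\rho B_c(w)$.*

Put $t_L=\prod_{s\in L}t_s$ and $t_R=\prod_{s\in R}t_s$. Then $\mathrm{Krow}_c=t_R\,\mathrm{Krow}_c^+\,t_L$. Let $u$ and $z$ be the preimages of $t_LI$ and $t_RI'$ under $\mathrm{Charm}_c$. Then $z=K_cu$, that is, $uz=c$.

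Put $X=S\setminus\operatorname{Supp}u\subseteq L$ and $Y=S\setminus\operatorname{Supp}z\subseteq R$. Repeated use of Lemma 6 gives $w=c_Xu$ and $w'=zc_Y$. By (P2),
$$\Pi(w)=\Pi(u)\cup\Delta_X,\qquad\Pi(w')=\Pi(z)\cup\Delta_Y.\tag{8}$$

Let $v=cw'^{-1}$. Then
$$c_Lvc_L=c_{R\setminus Y}\,z^{-1}c_L\in W_{S\setminus Y},\qquad c_Luc_L=c_Y\,(c_Lvc_L).$$
So $\Pi(c_Luc_L)=\Pi(c_Lvc_L)\cup\Delta_Y$ by (P2). The supports of $K_cu=z$ and $K_cv=w'$ contain $L$. By Lemma 1, the spaces $\operatorname{Mov}(u)$ and $\operatorname{Mov}(v)$ therefore avoid $\Delta_L$, the set of positive roots that $c_L$ makes negative. So (P1) gives the first of the identities
$$\Pi(u)=\Pi(v)\cup c_L\Delta_Y,\qquad \Pi(z)=\Pi(w^{-1}c)\cup c_R\Delta_X.\tag{9}$$
The second follows by the same argument for $c^{-1}=c_Rc_L=z^{-1}u^{-1}$, with $(R,X,z^{-1},u^{-1},w^{-1})$ in place of $(L,Y,u,z,w')$. Here we use $\Pi(x^{-1})=\Pi(x)$.

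Since $\operatorname{Mov}(cw^{-1})$ avoids $\Gamma$, (P1) also gives $\Pi(w^{-1}c)=c^{-1}\Pi(cw^{-1})$. Combining this with (8) and (9),
$$\begin{aligned}B_c(w)&=\Pi(cw^{-1})\ \cup\ -\Delta_X\ \cup\ -c_L\Delta_Y\ \cup\ -\Pi(v),\\ B_c(w')&=-c^{-1}\Pi(cw^{-1})\ \cup\ -c_R\Delta_X\ \cup\ -\Delta_Y\ \cup\ \Pi(v).\end{aligned}$$
The first three sets in the top line lie in $\Phi^+\cup-\Gamma$, and $-c^{-1}$ maps them to the first three sets in the bottom line. The set $\Pi(v)$ avoids $\Gamma$ because $w'$ has full support, so $\rho$ maps $-\Pi(v)$ to $\Pi(v)$. This proves Claim 2.

By the two claims, $(\mathrm{Krow}_c^+)^{h-1}(I)$ corresponds to the noncrossing partition whose set $B_c$ is $\psi B_c(w)$, namely $\psi w\psi^{-1}$. By the uniqueness in Theorem A, $\mathrm{Charm}_c(\psi w\psi^{-1})=\psi(I)$. This proves Theorem C. ∎
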